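\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}
\newcommand{\QSym}{\operatorname{QSym}}
\newcommand{\NSym}{\operatorname{NSym}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Comp}{\operatorname{Comp}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\oT}{\overline{T}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\obT}{\overline{\mathbf{T}}}
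\newcommand{\rot}{\boldsymbol{\rho}}

\begin{document}

\title{Creation operators for the quasisymmetric\\ Macdonald functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Zabrocki conjectured, and Grinberg proved, that certain explicit vertex operators on the ring $\QSym$ of quasisymmetric functions create the dual immaculate functions from the constant $1$. Another analogue of the Schur basis, the quasisymmetric Schur basis, is the case $q=t=0$ of the quasisymmetric Macdonald basis of Corteel, Haglund, Mandelshtam, Mason and Williams.

We deform Zabrocki's operators by two parameters $q$ and $t$, and use them to create the quasisymmetric Macdonald function of every composition. We give two constructions. The first adds one column at a time, by finite formulas with coefficients in $\mathbb{Z}[q,t]$. The second adds one row at a time, with no restriction on its length. Both specialize to the quasisymmetric Hall--Littlewood and quasisymmetric Schur functions. The proofs rest on an action of affine Hecke algebras on $\QSym$.
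\end{abstract}

\section{Introduction}

Bernstein's operators build a Schur function row by row. Berg, Bergeron, Saliola, Serrano and Zabrocki \cite{BBSSZ} lifted them to the algebra $\NSym$ of noncommutative symmetric functions, and obtained the immaculate basis. Its dual basis $(\mathfrak{S}^*_\alpha)$ lives in the algebra $\QSym$ of quasisymmetric functions. Proving a conjecture of Zabrocki, Grinberg \cite[Theorem 5.3 and Corollary 5.5]{Gri} showed that this dual basis has creation operators as well:
\begin{equation}\label{eq.zab}
\mathfrak{S}^*_\alpha=\mathbf{W}_{\alpha_1}\cdots\mathbf{W}_{\alpha_\ell}(1),
\qquad\text{where}\quad
\mathbf{W}_m=\sum_{\eta\in\Comp}(-1)^{|\eta|}F_{\eta\odot(m)}R^\perp_{\omega(\eta)} .
\end{equation}
Novelli, Thibon and Toumazet \cite{NTT} gave noncommutative versions of his results. On the side of $\NSym$, there are row-strict \cite{NSWVW} and colored \cite{Dau1} variants of the immaculate creation operators, a version for general Hopf algebras \cite{AvW}, and an operator that creates some of the shin functions \cite{Dau2}.

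For symmetric functions, the theory of creation operators reaches as far as the Macdonald polynomials. Lapointe and Vinet \cite{LV} and Kirillov and Noumi \cite{KiN} add a column, while Kajihara and Noumi \cite{KaN} add a longest row. The Macdonald polynomials have a quasisymmetric refinement $G_\alpha$, due to Corteel, Haglund, Mandelshtam, Mason and Williams \cite{CHMMW}, who asked how it is connected to other known families. At $q=0$ and at $q=t=0$, it becomes the quasisymmetric Hall--Littlewood and the quasisymmetric Schur basis of \cite{HLMW}. We know of no earlier creation operators on $\QSym$ for any of these three bases. The closest link with \eqref{eq.zab} that we know is the theorem of Allen, Hallam and Mason \cite{AHM} that $\mathfrak{S}^*_\alpha$ expands positively in the Young quasisymmetric Schur functions.

In this paper we carry the theory of \eqref{eq.zab} to the Macdonald level. We first deform \eqref{eq.zab} by $q$ and $t$ (Theorem \ref{thm.W}); this step follows quickly from Grinberg's work. It yields a basis of $\QSym$ on which affine Hecke algebras act by short formulas. From this action we build operators $\mathbf{K}_\kappa$, indexed by binary words, such that every composition $\alpha$ satisfies
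\[
\mathbf{K}_{\kappa_1}\mathbf{K}_{\kappa_2}\cdots\mathbf{K}_{\kappa_M}(1)
=\prod_{(i,j)\in\lambda,\ j<\lambda_i}\bigl(1-q^{\lambda_i-j}t^{\lambda'_j-i+1}\bigr)\cdot G_\alpha .
\]
Here $\kappa_1,\ldots,\kappa_M$ encode the columns of $\alpha$, and $\lambda$ is the decreasing rearrangement of $\alpha$. This is our main result (Theorem \ref{thm.main} and Corollary \ref{cor.main}). It writes the right hand side as an explicit $\mathbb{Z}[q,t]$-linear combination of products of deformed Zabrocki operators applied to $1$.

We then obtain a formula of the same shape as \eqref{eq.zab}: there are operators $\mathbf{V}_m$ such that $\mathbf{V}_{\alpha_1}\cdots\mathbf{V}_{\alpha_\ell}(1)$ is an explicit nonzero multiple of $G_\alpha$ for every $\alpha$ (Theorem \ref{thm.row}). Their definition involves projections, and we prove that the elementary operators which suffice for columns do not suffice for rows (Proposition \ref{prop.no}). For $q=0$, the row operator is the deformed Zabrocki operator plus a terminating series of corrections (Theorem \ref{thm.HL}).

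Several of our tools are borrowed. The series $\cE$ below is, up to conventions, the kernel of Mimachi and Noumi \cite{MN}; see also \cite{CL}, and \cite{Dun} for the use of its coefficients in the Jack case. Our operators $\mathbf{D}_i$ are transposes of $q$-Dunkl operators of the kind introduced by Baker and Forrester \cite{BF}. The idea of moving a raising operator across a Cauchy kernel is taken from \cite{KiN}.

The plan is the following. Section \ref{sect.not} fixes notation and states the results that we quote. Section \ref{sect.W} deforms \eqref{eq.zab}, and Section \ref{sect.hecke} constructs the Hecke action. Columns are added in Section \ref{sect.col}, and rows in Section \ref{sect.row}. Section \ref{sect.epi} lists what remains open.

\section{Quasisymmetric functions and Macdonald polynomials}\label{sect.not}

We work over $\kk=\mathbb{Q}(q,t)$, and we let $\mathbb{N}=\{0,1,2,\ldots\}$. The set of compositions is $\Comp$. A composition $\alpha$ has size $|\alpha|$ and length $\ell(\alpha)$, and $\alpha-1$ is the tuple obtained by subtracting $1$ from each of its entries. For $\gamma\in\mathbb{N}^n$, we set $\Supp\gamma=\{i\mid\gamma_i>0\}$, and we let $\gamma^+$ be the composition obtained by deleting the zeros of $\gamma$. For a finite set $S$ of positive integers, $x_S=\prod_{s\in S}x_s$.

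Our notation for $\QSym$ is that of \cite{Gri}. Thus $(F_\alpha)$ is the fundamental basis, $(R_\alpha)$ is the dual basis of $\NSym$, and $R_\alpha^\perp$ is adjoint to left multiplication by $R_\alpha$. The composition $\omega(\alpha)$ has size $|\alpha|$, and its proper partial sums are complementary to those of the reversal of $\alpha$. The composition $\alpha\odot\beta$ is the concatenation of $\alpha$ and $\beta$ with the two parts at the junction added together; $\varnothing\odot\beta=\beta$. The continuous bilinear operation $\prec$ sends two monomials to their product if the smallest index occurring in the first is smaller than every index occurring in the second, and to $0$ otherwise. By \cite[Proposition 3.8 and Lemma 5.4]{Gri}, every nonempty composition $\beta$ and every $f\in\QSym$ satisfy
\begin{equation}\label{eq.gri}
F_\beta\prec f=\sum_{\eta\in\Comp}(-1)^{|\eta|}F_{\eta\odot\beta}\,R^\perp_{\omega(\eta)}f .
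\end{equation}

Let $\cP_n=\kk[x_1,\ldots,x_n]$. Let $s_i$ exchange $x_i$ and $x_{i+1}$, and let $\partial_i=(x_i-x_{i+1})^{-1}(1-s_i)$. Define operators on $\cP_n$ by
\begin{gather*}
T_i=t-(x_i-tx_{i+1})\partial_i,\qquad \oT_i=T_i+1-t,\qquad \pi p=p(x_2,\ldots,x_n,qx_1),\\
\Phi=x_n\pi^{-1},\qquad Y_i=\oT_{i-1}\cdots\oT_1\,\pi\,T_{n-1}\cdots T_i .
\end{gather*}
In the notation of Knop \cite{Kno}, these are $H_i$, $\overline{H}_i$, $\Delta^{-1}$, $\Phi$ and $t^{n-1}\xi_i$. The operator $T_i$ commutes with multiplication by any $s_i$-invariant polynomial, and
\begin{equation}\label{eq.Tx}
T_i\oT_i=t,\qquad T_ix_{i+1}=x_i\oT_i,\qquad T_ix_{i+1}T_i=tx_i .
\end{equation}

The \emph{nonsymmetric Macdonald polynomials} $E_\gamma$, for $\gamma\in\mathbb{N}^n$, form a basis of $\cP_n$, and the coefficient of $x^\gamma$ in $E_\gamma$ is $1$. They have the following properties \cite[Sections 3 and 4]{Kno}; see also \cite{Sah} and \cite[Corollary 4.2]{BF}.

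\begin{itemize}
\item[(E1)] $Y_iE_\gamma=q^{\gamma_i}t^{r}E_\gamma$, where $r=\#\{j<i\mid\gamma_j<\gamma_i\}+\#\{j>i\mid\gamma_j\le\gamma_i\}$.
\item[(E2)] If $\gamma_i=\gamma_{i+1}$, then $T_iE_\gamma=tE_\gamma$. If $\gamma_i<\gamma_{i+1}$, then $E_{s_i\gamma}=(T_i+c)E_\gamma$ for some $c\in\kk$.
\item[(E3)] $\Phi E_{(a,\delta)}=q^{-a}E_{(\delta,a+1)}$ for all $a\in\mathbb{N}$ and $\delta\in\mathbb{N}^{n-1}$.
\end{itemize}

The \emph{ASEP polynomials} $f_\gamma\in\cP_n$, for $\gamma\in\mathbb{N}^n$, satisfy $f_\gamma=E_\gamma$ for weakly increasing $\gamma$, and
\begin{equation}\label{eq.qKZ}
T_if_\gamma=\begin{cases}f_{s_i\gamma},&\text{if }\gamma_i<\gamma_{i+1};\\ tf_\gamma,&\text{if }\gamma_i=\gamma_{i+1},\end{cases}
\qquad\qquad \pi f_{(\delta,a)}=q^af_{(a,\delta)} .
\end{equation}
On the set of rearrangements of a fixed tuple, the relations \eqref{eq.qKZ} determine a family of polynomials up to one common scalar, since they force the member with weakly increasing index to satisfy (E1). These facts are in \cite[Section 1.4]{CMW}, where both the variables and the entries of $\gamma$ are listed in the opposite order.

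For a partition $\lambda$ with at most $n$ parts, let $U_\lambda\subseteq\cP_n$ be the span of those $E_\gamma$ for which $\gamma$ rearranges to $\lambda$. By (E2), this space is stable under the $T_i$, and the corresponding $f_\gamma$ are another basis of it. It is stable under $Y_1$, hence also under $\pi$ and $\pi^{-1}$.

\begin{definition}
The \emph{quasisymmetric Macdonald function} $G_\alpha\in\QSym$ of a composition $\alpha$ is given by
\[
G_\alpha(x_1,\ldots,x_n,0,0,\ldots)=\sum_{\gamma\in\mathbb{N}^n;\ \gamma^+=\alpha}f_\gamma\qquad\text{for all }n .
\]
\end{definition}

This is the definition of \cite{CHMMW}, transported by the automorphism of $\QSym$ that reverses the indices of the $F_\alpha$. We reverse in order to match the conventions of \eqref{eq.zab}. Thus $G_\alpha|_{q=t=0}$ is the Young quasisymmetric Schur function, and the sum of the $G_\alpha$ over all rearrangements $\alpha$ of a partition $\lambda$ is the Macdonald function $P_\lambda$.

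\section{A two-parameter deformation of Zabrocki's operators}\label{sect.W}

Set $\phi(y)=(1-ty)/(1-y)$. We shall use the three series
\[
\Gamma(z)=\prod_{j\ge1}\prod_{r\ge1}\phi(q^rzx_j),\qquad
u_k(z)=\frac{1}{1-zx_k}\prod_{j>k}\phi(zx_j),\qquad
v_k(z)=\Gamma(z)u_k(z).
\]
We have $\Gamma(z)=\sum_{j\ge0}q^jg_jz^j$, where the $g_j\in\Sym$ are the functions of \cite[Section VI.2]{Mac}. Their coefficients lie in $\kk$ and are regular at $q=0$.

\begin{definition}
\textbf{(a)} For each composition $\alpha$, the \emph{$(q,t)$-dual immaculate function} $[\alpha]$ is defined by
\begin{equation}\label{eq.def}
\sum_{\ell(\alpha)=\ell}[\alpha]\,z^{\alpha-1}=\sum_{k_1<\cdots<k_\ell}\ \prod_{i=1}^\ell x_{k_i}v_{k_i}(z_i).
\end{equation}
We let $\cQ_\ell$ be the span of the $[\alpha]$ with $\ell(\alpha)=\ell$.

\textbf{(b)} For $m\ge1$, we define an operator $\mathbf{U}_m$ on $\QSym$ and an operator $\widetilde{\mathbf{W}}_m$ on $\Sym\otimes\QSym$ by
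\[
\mathbf{U}_m=\sum_{\eta\in\Comp}\ \sum_{|\beta|=m}(-1)^{|\eta|}(-t)^{\ell(\beta)-1}F_{\eta\odot\beta}R^\perp_{\omega(\eta)},
\qquad
\widetilde{\mathbf{W}}_m=\sum_{j=0}^{m-1}q^jg_j\otimes\mathbf{U}_{m-j}.
\]

\textbf{(c)} We define $\theta:\cQ_\ell\to\cP_\ell$ by $\theta f=f(x_1,\ldots,x_\ell,0,0,\ldots)/(x_1\cdots x_\ell)$.
\end{definition}

Whenever we work in $\cP_n$, the variables $x_{n+1},x_{n+2},\ldots$ are set to $0$. With this understanding, \eqref{eq.def} gives
\begin{equation}\label{eq.E}
\sum_{\ell(\alpha)=\ell}\theta[\alpha]\,z^{\alpha-1}=\cE,\qquad\text{where }\cE=v_1(z_1)\cdots v_\ell(z_\ell)\in\cP_\ell[[z_1,\ldots,z_\ell]].
\end{equation}

\begin{theorem}\label{thm.W}
\textbf{(a)} Let $\operatorname{mult}:\Sym\otimes\QSym\to\QSym$ be the multiplication map. Every composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ satisfies
\[
[\alpha]=\operatorname{mult}\bigl(\widetilde{\mathbf{W}}_{\alpha_1}\cdots\widetilde{\mathbf{W}}_{\alpha_\ell}(1\otimes1)\bigr).
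\]

\textbf{(b)} The $[\alpha]$ form a basis of $\QSym$, and $\theta:\cQ_\ell\to\cP_\ell$ is bijective for each $\ell$. Both statements remain true at $q=0$.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.W}]
\textbf{(a)} The definition of $F_\beta$ yields
\[
\sum_{|\beta|=m}(-t)^{\ell(\beta)-1}F_\beta=\sum_{i_1\le\cdots\le i_m}(1-t)^{\#\{j\,\mid\, i_j<i_{j+1}\}}x_{i_1}\cdots x_{i_m}.
\]
The terms with $i_1=k$ add up to the coefficient of $z^{m-1}$ in $x_ku_k(z)$. Hence, by \eqref{eq.gri}, the series $\mathbf{U}(z)=\sum_m\mathbf{U}_mz^{m-1}$ acts by
\[
\mathbf{U}(z)f=\sum_{k\ge1}x_ku_k(z)\cdot f|_{x_1=\cdots=x_k=0}.
\]
Since $u_k$ involves only $x_k,x_{k+1},\ldots$, induction gives
\[
\mathbf{U}(z_1)\cdots\mathbf{U}(z_\ell)1=\sum_{k_1<\cdots<k_\ell}\ \prod_ix_{k_i}u_{k_i}(z_i).
\]
It remains to observe that $\sum_m\widetilde{\mathbf{W}}_mz^{m-1}=\Gamma(z)\otimes\mathbf{U}(z)$.

\textbf{(b)} At $q=0$ we have $v_i=u_i$, so the lexicographically largest monomial of $\theta[\alpha]$ is $x^{\alpha-1}$, with coefficient $1$. Thus the homogeneous polynomials $\theta[\alpha]$ with $\ell(\alpha)=\ell$ form a basis of $\cP_\ell$, first at $q=0$ and therefore over $\kk$. Moreover, $[\alpha]$ vanishes in fewer than $\ell(\alpha)$ variables. If there were a nontrivial linear relation among the $[\alpha]$, we could take the smallest length $\ell$ occurring in it and restrict to $\ell$ variables, obtaining a contradiction. Counting dimensions in each degree completes the proof.
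\end{proof}

\begin{remark}
At $q=0$, the function $[\alpha]$ is the generating function of the immaculate tableaux of shape $\alpha$, with a factor $1-t$ for each strict increase between neighbors in a row; the $k_i$ in \eqref{eq.def} form the first column. These are the weights of the Hall--Littlewood Pieri rule in \cite[Section 4]{BBSSZ}. At $q=t=0$, we get $[\alpha]=\mathfrak{S}^*_\alpha$, and Theorem \ref{thm.W} \textbf{(a)} is exactly \eqref{eq.zab}.
\end{remark}

From now on, $\mathbf{W}_m$ denotes the operator $[\beta]\mapsto[m,\beta]$ on $\QSym$. It equals $\mathbf{U}_m$ at $q=0$, and Zabrocki's operator at $q=t=0$.

\section{Hecke operators on $\QSym$}\label{sect.hecke}

\begin{definition}\label{def.ops}
We define linear operators on $\cQ_\ell$ as follows.

\textbf{(a)} For $1\le i\le\ell$, the operator $\mathbf{X}_i$ adds $1$ to the $i$-th entry of $[\alpha]$.

\textbf{(b)} The operator $\rot$ sends $[\beta,a]$ to $q^{a-1}[a,\beta]$, where $a$ is the last entry.

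\textbf{(c)} For $1\le i<\ell$, the operator $\obT_i$ changes only the entries in positions $i$ and $i+1$, by the rule
\begin{equation}\label{eq.Tword}
[c,d]\ \longmapsto\ [d,c]+(1-t)\sum_{j=1}^{c-1}\bigl([c+d-j,\,j]-[j,\,c+d-j]\bigr).
\end{equation}
We also set $\bT_i=\obT_i+t-1$.
\end{definition}

The summand in \eqref{eq.Tword} changes sign under $j\mapsto c+d-j$. Consequently, the upper limit $c-1$ of the sum may be replaced by $d$.

\begin{lemma}\label{lem.v}
The following hold in $n$ variables $x_1,\ldots,x_n$.

\textbf{(a)} If $k\notin\{i,i+1\}$, then $v_k(z)$ is $s_i$-invariant. Also, $\oT_iv_{i+1}(z)=v_i(z)$ and $T_i\bigl(x_{i+1}v_{i+1}(z)\bigr)=x_iv_i(z)$.

\textbf{(b)} Let $s$ exchange $z$ and $z'$, and let $\partial=(z-z')^{-1}(1-s)$. The operators $T_i$ and $t-(tz-z')\partial$ take the same value on $v_i(z)v_{i+1}(z')$.

\textbf{(c)} We have $\pi v_k(z)=v_{k+1}(z)$ for $k<n$, and $\pi v_n(z)=v_1(qz)=\Gamma(z)/(1-qtzx_1)$.
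\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.v}]
Write $x=x_i$ and $y=x_{i+1}$.

\textbf{(a)} The first claim is clear. After an $s_i$-invariant factor is removed, the second is the computation
\[
\oT_i\frac1{1-zy}=\frac1{1-zy}+\frac{(x-ty)z}{(1-zx)(1-zy)}=\frac{\phi(zy)}{1-zx}.
\]
The third follows from the second by \eqref{eq.Tx}.

\textbf{(b)} We have $v_i(z)v_{i+1}(z')=AB$, where $B=(1-tzy)(1-z'x)$ and where $A$ is invariant under both $s_i$ and $s$. Since $\partial_iB=tz-z'$ and $\partial B=x-ty$, both values equal $tAB-(x-ty)(tz-z')A$.

\textbf{(c)} We have $\pi\Gamma(z)=\Gamma(z)/\phi(qzx_1)$. Furthermore, $\pi u_k(z)=u_{k+1}(z)\phi(qzx_1)$ for $k<n$, whereas $\pi u_n(z)=1/(1-qzx_1)$. This gives the values of all $\pi v_k(z)$. The value of $v_1(qz)$ follows from $\Gamma(z)=\Gamma(qz)\prod_j\phi(qzx_j)$.
\end{proof}

For $S=\{k_1<\cdots<k_\ell\}\subseteq\{1,\ldots,n\}$, let $\Theta_S:\cQ_\ell\to\cP_n$ be the linear map that sends $[\alpha]$ to the coefficient of $z^{\alpha-1}$ in $\prod_ix_{k_i}v_{k_i}(z_i)$. Then every $f\in\cQ_\ell$ satisfies $f(x_1,\ldots,x_n,0,\ldots)=\sum_{|S|=\ell}\Theta_Sf$. Part \textbf{(b)} of the next proposition says that, for $f=G_\alpha$, this is the decomposition into ASEP polynomials.

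\begin{proposition}\label{prop.transfer}
\textbf{(a)} On $\cQ_\ell$, we have $\theta\bT_i=T_i\theta$ and $\theta\rot=\pi\theta$.

\textbf{(b)} Let $\alpha$ have length $\ell$. Then $G_\alpha\in\cQ_\ell$ and $\theta G_\alpha=f_{\alpha-1}$. Moreover, every $\gamma\in\mathbb{N}^n$ with $\gamma^+=\alpha$ satisfies $\Theta_{\Supp\gamma}G_\alpha=f_\gamma$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.transfer}]
\textbf{(a)} By Lemma \ref{lem.v} \textbf{(b)}, the operator $\oT_i$ acts on $v_i(z)v_{i+1}(z')$ as
\[
1-(tz-z')\partial=s+(1-t)\frac{z}{z-z'}(1-s).
\]
Expand $z/(z-z')$ as $-\sum_{r\ge1}(z/z')^r$ and take the coefficient of $z^{c-1}z'^{\,d-1}$. The result is the rule \eqref{eq.Tword}. The other factors of $\cE$ are $s_i$-invariant, so the first claim follows from \eqref{eq.E}. The second follows from $\pi\cE=v_1(qz_\ell)v_2(z_1)\cdots v_\ell(z_{\ell-1})$.

\textbf{(b)} For each $\alpha$ of length $\ell$, let $C_\alpha=\theta^{-1}f_{\alpha-1}\in\cQ_\ell$. By part \textbf{(a)} and \eqref{eq.qKZ},
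\begin{equation}\label{eq.C}
\bT_pC_\alpha=\begin{cases}C_{s_p\alpha},&\text{if }\alpha_p<\alpha_{p+1};\\ tC_\alpha,&\text{if }\alpha_p=\alpha_{p+1},\end{cases}
\qquad\qquad\rot\, C_{(\beta,a)}=q^{a-1}C_{(a,\beta)} .
\end{equation}
Let $S=\{k_1<\cdots<k_\ell\}$, and let $S'\subseteq\{1,\ldots,n\}$ be obtained by adding $1$ modulo $n$ to its elements. Lemma \ref{lem.v} and the computation in part \textbf{(a)} give
\[
T_i\Theta_S=\begin{cases}t\,\Theta_S,&\text{if }i,i+1\notin S;\\ \Theta_{s_iS},&\text{if }i\notin S,\ i+1\in S;\\ \Theta_S\bT_p,&\text{if }(i,i+1)=(k_p,k_{p+1}),\end{cases}
\qquad
\pi\Theta_S=\begin{cases}\Theta_{S'},&\text{if }n\notin S;\\ q\,\Theta_{S'}\rot,&\text{if }n\in S.\end{cases}
\]
Together with \eqref{eq.C}, this shows that the polynomials $f'_\gamma=\Theta_{\Supp\gamma}C_{\gamma^+}$ satisfy \eqref{eq.qKZ}. Hence $f'_\gamma=cf_\gamma$, where $c$ does not change when $\gamma$ is rearranged.

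To find $c$, let $\gamma$ be weakly increasing, with $\Supp\gamma=S$ and $\gamma^+=\alpha$. Setting $x_j=0$ for all $j\notin S$ turns $f'_\gamma$ into $x_Sf_{\alpha-1}(x_{k_1},\ldots,x_{k_\ell})$. So the coefficient of $x^\gamma$ in $f'_\gamma$ is $1$, and $c=1$. Summing $\Theta_{\Supp\gamma}C_\alpha=f_\gamma$ over all $\gamma$ with $\gamma^+=\alpha$, we see that $C_\alpha$ and $G_\alpha$ agree in $n$ variables. As $n$ is arbitrary, $C_\alpha=G_\alpha$.
\end{proof}

In particular, the $G_\alpha$ satisfy \eqref{eq.C}.

\section{Adding a column}\label{sect.col}

\begin{definition}\label{def.K}
\textbf{(a)} For $1\le i\le\ell$, we define operators on $\cQ_\ell$ by
\[
\mathbf{Z}_i=\obT_{i-1}\cdots\obT_1\,\rot\,\obT_{\ell-1}\cdots\obT_i
\qquad\text{and}\qquad
\mathbf{D}_i=(1-\mathbf{Z}_i)\mathbf{X}_i .
\]

\textbf{(b)} Let $\kappa\in\{0,1\}^\ell$, let $S=\Supp\kappa$, and let $k=|S|$. The map $\mathbf{I}_\kappa:\cQ_k\to\cQ_\ell$ sends $[\beta]$ to the basis element which has $\beta_1,\ldots,\beta_k$ in the positions $S$, in this order, and $1$ in all other positions. We set
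\[
\mathbf{K}_\kappa=\Bigl(\prod_{i\in S}\mathbf{D}_i\Bigr)\,\mathbf{I}_\kappa:\cQ_k\to\cQ_\ell .
\]
(The $\mathbf{D}_i$ commute, by Lemma \ref{lem.D} below.)
\end{definition}

We can now state our main theorem. The composition $\alpha$ in it arises from $\beta$ by attaching a new first column of height $\ell$, with the old rows placed at the positions of the ones in $\kappa$.

\begin{theorem}\label{thm.main}
Let $\kappa\in\{0,1\}^\ell$ have $k$ ones. Let $\beta$ be a composition of length $k$, with decreasing rearrangement $\nu$. Let $\alpha$ be the composition of length $\ell$ such that $\Supp(\alpha-1)=\Supp\kappa$ and $(\alpha-1)^+=\beta$. Then
\[
\mathbf{K}_\kappa G_\beta=\prod_{i=1}^k\bigl(1-q^{\nu_i}t^{\ell-i+1}\bigr)\cdot G_\alpha .
\]
\end{theorem}

The proof uses two lemmas. Let $\cN$ be the invertible operator on $\cP_\ell$ that acts on $U_\lambda$ as the scalar
\[
N_\lambda=\prod_{(i,j)\in\lambda}\bigl(1-q^jt^{\ell-i+1}\bigr),
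\]
where $(i,j)$ is the cell in row $i$ and column $j$. It commutes with $\pi$ and with all $T_i$. Set $\widetilde{x}_i=\cN x_i\cN^{-1}$.

\begin{lemma}\label{lem.D}
On $\cQ_\ell$, we have $\theta\mathbf{D}_i=\widetilde{x}_i\theta$ for all $1\le i\le\ell$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.D}]
Let $a\in\mathbb{N}$ and $\delta\in\mathbb{N}^{\ell-1}$, and let $r=\#\{j\mid\delta_j\le a\}$. The decreasing rearrangement of $(\delta,a+1)$ arises from that of $(a,\delta)$ by adding the cell $(\ell-r,a+1)$. Thus (E3) and (E1) give
\begin{equation}\label{eq.NPhi}
\cN\Phi\cN^{-1}E_{(a,\delta)}=\bigl(1-q^{a+1}t^{r+1}\bigr)\Phi E_{(a,\delta)}=(1-tY_\ell)\Phi E_{(a,\delta)} .
\end{equation}
Since $x_\ell=\Phi\pi$, we conclude that $\widetilde{x}_\ell=(1-tY_\ell)x_\ell$.

Let $Z_i=\oT_{i-1}\cdots\oT_1\pi\oT_{\ell-1}\cdots\oT_i$, so that $\theta\mathbf{Z}_i=Z_i\theta$. We claim that
\begin{equation}\label{eq.dunkl}
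(1-Z_i)\cE=z_i\widetilde{x}_i\cE .
\end{equation}
The lemma follows from this by taking the coefficient of $z_iz^{\alpha-1}$.

We prove \eqref{eq.dunkl} by descending induction on $i$. By Lemma \ref{lem.v} \textbf{(c)},
\[
\pi\bigl((1-tz_\ell x_\ell)\cE\bigr)=\Gamma(z_\ell)\,v_2(z_1)\cdots v_\ell(z_{\ell-1}).
\]
Apply $\oT_1,\oT_2,\ldots,\oT_{\ell-1}$ in this order. By Lemma \ref{lem.v} \textbf{(a)}, the operator $\oT_j$ replaces $v_{j+1}(z_j)$ by $v_j(z_j)$ and leaves the other factors alone. Therefore
\[
Y_\ell\bigl((1-tz_\ell x_\ell)\cE\bigr)=\Gamma(z_\ell)\,v_1(z_1)\cdots v_{\ell-1}(z_{\ell-1})=(1-z_\ell x_\ell)\cE .
\]
This rearranges to $(1-Y_\ell)\cE=z_\ell(1-tY_\ell)x_\ell\cE$. As $Z_\ell=Y_\ell$, it is \eqref{eq.dunkl} for $i=\ell$.

Now let $i<\ell$. Let $\tau$ be the operator obtained from $T_i$ by replacing $(x_i,x_{i+1})$ with $(z_{i+1},z_i)$. It commutes with all operators in the variables $x$. Lemma \ref{lem.v} \textbf{(b)} gives $\tau\cE=T_i\cE$, and \eqref{eq.Tx} gives $\tau^{-1}z_{i+1}=t^{-1}z_i\tau$. Applying $T_i\tau^{-1}$ to \eqref{eq.dunkl} for $i+1$, we thus obtain
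\[
T_i(1-Z_{i+1})T_i^{-1}\cE=t^{-1}z_i\,T_i\widetilde{x}_{i+1}T_i\,\cE .
\]
By \eqref{eq.Tx}, we have $T_iZ_{i+1}=Z_iT_i$ and $T_i\widetilde{x}_{i+1}T_i=t\widetilde{x}_i$. So this is \eqref{eq.dunkl} for $i$.
\end{proof}

\begin{lemma}\label{lem.div}
Let $\gamma\in\mathbb{N}^\ell$ and $S=\Supp\gamma$. Let $\mu$ be the decreasing rearrangement of $\gamma^+-1$. Then $f_\gamma\in x_SU_\mu$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.div}]
Let $k=|S|$. If $\gamma$ is weakly increasing, then (E3) shows that $f_\gamma=E_\gamma$ is a scalar multiple of $\Phi^kE_{(\gamma^+-1,0,\ldots,0)}$. Since $\Phi^k=x_\ell x_{\ell-1}\cdots x_{\ell-k+1}\pi^{-k}=x_S\pi^{-k}$, the claim holds in this case.

It remains to pass from $f_\gamma$ to $f_{s_i\gamma}=T_if_\gamma$ when $\gamma_i<\gamma_{i+1}$. If $\gamma_i>0$, then $T_ix_S=x_ST_i$. If $\gamma_i=0$, then $T_ix_S=x_{s_iS}\oT_i$. In both cases, $T_ix_SU_\mu\subseteq x_{s_iS}U_\mu$.
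\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $\gamma=\alpha-1$ and $S=\Supp\kappa$, and work in $\ell$ variables. Since $v_j(0)=1$ for all $j$, we have $\theta\mathbf{I}_\kappa=x_S^{-1}\Theta_S$ on $\cQ_k$. Hence Proposition \ref{prop.transfer} \textbf{(b)} gives $\theta\mathbf{I}_\kappa G_\beta=x_S^{-1}f_\gamma$. By Lemma \ref{lem.div}, this polynomial lies in $U_\mu$ for $\mu=\nu-1$, while $f_\gamma$ lies in $U_\nu$. Now Lemma \ref{lem.D} yields
\[
\theta\mathbf{K}_\kappa G_\beta=\cN x_S\cN^{-1}\bigl(x_S^{-1}f_\gamma\bigr)=\frac{N_\nu}{N_\mu}f_\gamma=\prod_{i=1}^k\bigl(1-q^{\nu_i}t^{\ell-i+1}\bigr)\cdot\theta G_\alpha .
\]
The theorem follows, since $\theta$ is injective on $\cQ_\ell$.
\end{proof}

\begin{corollary}\label{cor.main}
Let $\alpha$ be a composition with decreasing rearrangement $\lambda$ and largest part $M$, and let $\lambda'$ be the conjugate of $\lambda$. For $1\le j\le M$, form a binary word $\kappa_j$ from $\alpha$ by deleting the parts $<j$, replacing the parts equal to $j$ by $0$, and replacing the parts $>j$ by $1$. Then
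\[
\mathbf{K}_{\kappa_1}\mathbf{K}_{\kappa_2}\cdots\mathbf{K}_{\kappa_M}(1)=c_\alpha G_\alpha,
\qquad\text{where}\quad
c_\alpha=\prod_{(i,j)\in\lambda,\ j<\lambda_i}\bigl(1-q^{\lambda_i-j}t^{\lambda'_j-i+1}\bigr).
\]
In particular, $c_\alpha G_\alpha$ is a $\mathbb{Z}[q,t]$-linear combination of the $[\beta]$ with $\ell(\beta)=\ell(\alpha)$.
\end{corollary}

\begin{proof}[Proof of Corollary \ref{cor.main}]
Start from $G_\varnothing=1$ and apply Theorem \ref{thm.main} for $j=M,M-1,\ldots,1$. In the step for $\kappa_j$, we have $\ell=\lambda'_j$ and $\nu_i=\lambda_i-j$ for $i\le\lambda'_{j+1}$. The last claim holds because all coefficients in Definitions \ref{def.ops} and \ref{def.K} lie in $\mathbb{Z}[q,t]$.
\end{proof}

For example, computing $\mathbf{D}_1[1,1]$ and $\mathbf{D}_2[1,1]$ gives
\begin{align*}
(1-qt^2)G_{(2,1)}&=(1-qt)[2,1]-(1-t)[1,2],\\
(1-qt^2)G_{(1,2)}&=(1-qt)[1,2]-q(1-t)[2,1].
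\end{align*}
Each $\mathbf{K}_\kappa$ can be specialized to $q=0$ or to $q=t=0$, and then $c_\alpha=1$. So Corollary \ref{cor.main} creates the quasisymmetric Hall--Littlewood functions and the Young quasisymmetric Schur functions with no scalar factor. For instance, at $q=t=0$ it gives $G_{(2,2)}=\mathbf{D}_1\mathbf{D}_2[1,1]=\mathfrak{S}^*_{(2,2)}-\mathfrak{S}^*_{(1,3)}$.

\section{Adding a row}\label{sect.row}

We next look for an operator that sends $G_\beta$ to a nonzero multiple of $G_{(m,\beta)}$ for every composition $\beta$. Call an operator \emph{elementary} if it is a finite $\kk$-linear combination of composites of the operators $\mathbf{X}_i$, $\obT_i$, $\rot$ and $\mathbf{I}_\kappa$. The $\mathbf{K}_\kappa$ are elementary, and so is the restriction of $\mathbf{W}_m$ to each $\cQ_\ell$. The operator we want cannot be elementary, even on $\cQ_1$:

\begin{proposition}\label{prop.no}
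Let $m\ge1$, and let $\mathbf{V}:\cQ_1\to\cQ_2$ be elementary. If $\mathbf{V}G_{(a)}\in\kk\,G_{(m,a)}$ for all $a\ge1$, then $\mathbf{V}G_{(m)}=0$.
\end{proposition}

\begin{proof}[Proof of Proposition \ref{prop.no}]
We may discard all composites in $\mathbf{V}$ that do not raise the degree by exactly $m$. Call a sequence $(w_a)_{a\ge1}$ in $\cQ_2$ \emph{$e$-uniform} if there are polynomials $p_j,p'_j$ over $\kk$ such that
\[
w_a=\sum_{j=1}^e\bigl(p_j(q^a)\,[j,\,a+e-j]+p'_j(q^a)\,[a+e-j,\,j]\bigr)\qquad\text{for all }a\ge1 .
\]
The operators $\mathbf{X}_i$ send $e$-uniform sequences to $(e+1)$-uniform ones. The operators $\rot$ and $\obT_1$ preserve $e$-uniformity; for $\obT_1$, use \eqref{eq.Tword} with upper limit $c-1$ on terms of the first kind and with upper limit $d$ on terms of the second kind. On $\cQ_1$, a composite sends $[a]$ to $p(q^a)[a+e]$ for some polynomial $p$ and some $e$, and inserting an entry $1$ makes this $(e+1)$-uniform. Hence
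\[
w_a=(\rot\bT_1-q^{m-1})\mathbf{V}[a]
\]
is $m$-uniform.

Now $[a]$ is a nonzero multiple of $G_{(a)}$, so \eqref{eq.C} gives $w_a=0$ for all $a>m$. For these $a$, the $2m$ basis elements in the formula for $w_a$ are distinct. So all $p_j$ and $p'_j$ vanish, and thus $w_m=0$. But \eqref{eq.C} also gives $w_m=q^{m-1}(t-1)\mathbf{V}[m]$.
\end{proof}

Two families of projections supply what is missing.

\begin{definition}
On $\cQ_\ell$, where $\ell\ge1$, set $\mathbf{Y}=\rot\,\bT_{\ell-1}\cdots\bT_1$. For $m\ge0$, let
\[
\chi_m(y)=\prod_{b=0}^{m-1}\ \prod_{r=0}^{\ell-1}(y-q^bt^r).
\]
For $m\ge1$, let $\boldsymbol{\Pi}_m$ be the projection onto $\ker\chi_m(\mathbf{Y})$ along $\im\chi_m(\mathbf{Z}_1)$, and let $\boldsymbol{\Sigma}_m$ be the projection onto $\im\chi_{m-1}(\mathbf{Y})$ along $\ker\chi_{m-1}(\mathbf{Y})$. (Both exist, by Lemma \ref{lem.L} below.) Define operators $\mathbf{V}_m$ on $\QSym$ by
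\[
\mathbf{V}_1=\boldsymbol{\Pi}_1\mathbf{W}_1
\qquad\text{and}\qquad
\mathbf{V}_{m+1}=\boldsymbol{\Pi}_{m+1}\mathbf{D}_1\boldsymbol{\Sigma}_m\mathbf{V}_m .
\]
\end{definition}

\begin{theorem}\label{thm.row}
Every $m\ge1$ and every composition $\beta$ satisfy
\[
\mathbf{V}_mG_\beta=\prod_{b=1}^{m-1}\bigl(1-q^bt^{1+\#\{j\,\mid\,\beta_j\le b\}}\bigr)\cdot G_{(m,\beta)} .
\]
Consequently, every composition $\alpha=(\alpha_1,\ldots,\alpha_\ell)$ satisfies
\[
\mathbf{V}_{\alpha_1}\cdots\mathbf{V}_{\alpha_\ell}(1)=\prod_{i=1}^\ell\ \prod_{b=1}^{\alpha_i-1}\bigl(1-q^bt^{1+\#\{j>i\,\mid\,\alpha_j\le b\}}\bigr)\cdot G_\alpha .
\]
\end{theorem}

The bijection $\theta$ turns $\mathbf{Y}$ into $Y_1$, and $\mathbf{Z}_1$ into $Z_1=\pi Y_\ell\pi^{-1}$. Let $L_{<m}$ and $L_{\ge m}$ be the complementary subspaces of $\cP_\ell$ spanned by the $f_\gamma$ with $\gamma_1<m$ and with $\gamma_1\ge m$, respectively.

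\begin{lemma}\label{lem.L}
\textbf{(a)} If $f_\delta$ occurs in $T_{\ell-1}\cdots T_1f_\gamma$, then $\delta_\ell\le\gamma_1$. If $f_\delta$ occurs in $\oT_{\ell-1}\cdots\oT_1f_\gamma$, then $\delta_\ell\ge\gamma_1$.

\textbf{(b)} We have $\ker\chi_m(Y_1)=L_{<m}$ and $\im\chi_m(Z_1)=L_{\ge m}$. The space $\im\chi_m(Y_1)$ is spanned by the $E_\gamma$ with $\gamma_1\ge m$, and is complementary to $L_{<m}$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem.L}]
\textbf{(a)} If $\gamma_i>\gamma_{i+1}$, then \eqref{eq.Tx} and \eqref{eq.qKZ} give $\oT_if_\gamma=tf_{s_i\gamma}$. This and \eqref{eq.qKZ} describe $T_if_\gamma$ and $\oT_if_\gamma$ in all cases. We see that each $f_\delta$ in $T_if_\gamma$ has $\delta_{i+1}\le\gamma_i$, and each $f_\delta$ in $\oT_if_\gamma$ has $\delta_{i+1}\ge\gamma_i$. Now iterate.

\textbf{(b)} By part \textbf{(a)} and \eqref{eq.qKZ}, the operator $Y_1$ preserves every $L_{<m}$, and $Z_1$ preserves every $L_{\ge m}$. So, in each degree, both are block triangular in the basis $(f_\gamma)$, with blocks indexed by $a=\gamma_1$. The diagonal block indexed by $a$ is $q^a$ times a matrix over $\mathbb{Q}(t)$.

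By (E1), both operators are diagonalizable, with eigenvalues $q^bt^r$ where $b\ge0$ and $0\le r<\ell$. Such an eigenvalue can belong to the block $a$ only if $q^{b-a}$ is algebraic over $\mathbb{Q}(t)$, that is, only if $b=a$. Hence $L_{<m}$ is the sum of the eigenspaces of $Y_1$ with $b<m$, and $L_{\ge m}$ is the sum of the eigenspaces of $Z_1$ with $b\ge m$. All claims follow from this and (E1).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.row}]
Let $\ell=\ell(\beta)+1$, and write $\Pi_m$ and $\Sigma_m$ for the projections transported to $\cP_\ell$ by $\theta$. We use induction on $m$.

By Proposition \ref{prop.transfer} \textbf{(b)}, setting $x_1=0$ annihilates $L_{\ge1}$ and sends each $f_{(0,\delta)}$ to $f_\delta(x_2,\ldots,x_\ell)$. By \eqref{eq.E}, it sends $\theta\mathbf{W}_1G_\beta$ to $(\theta G_\beta)(x_2,\ldots,x_\ell)=f_{\beta-1}(x_2,\ldots,x_\ell)$. Therefore $\theta\mathbf{W}_1G_\beta\in f_{(0,\beta-1)}+L_{\ge1}$. This proves the case $m=1$.

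For the step from $m$ to $m+1$, set $a=m-1$. By Lemma \ref{lem.D}, it suffices to show that every $\delta\in\mathbb{N}^{\ell-1}$ satisfies
\begin{equation}\label{eq.step}
\Pi_{m+1}\,\widetilde{x}_1\,\Sigma_m\,f_{(a,\delta)}=\bigl(1-q^{a+1}t^{r+1}\bigr)f_{(a+1,\delta)},\qquad\text{where }r=\#\{j\mid\delta_j\le a\}.
\end{equation}
The operators $T_2,\ldots,T_{\ell-1}$ commute with $\widetilde{x}_1$. They also preserve the three spaces in Lemma \ref{lem.L} \textbf{(b)}, so they commute with both projections. By \eqref{eq.qKZ}, we may thus assume that $\delta$ is weakly increasing.

Let $\gamma$ be the increasing rearrangement of $(a,\delta)$, and let $p=\#\{j\mid\delta_j<a\}$. By (E2), we have $E_{(a,\delta)}=(T_1+c_1)\cdots(T_p+c_p)f_\gamma$ for some scalars $c_j$. Expand this product. The term $T_1\cdots T_pf_\gamma$ is $f_{(a,\delta)}$. Every other term omits some $T_j$ with $j\le p$, so it involves only indices whose first entry is one of $\gamma_1,\ldots,\gamma_j$. Hence $E_{(a,\delta)}\in f_{(a,\delta)}+L_{<a}$, and so
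\[
\Sigma_mf_{(a,\delta)}=E_{(a,\delta)} .
\]

Apply the same argument to $(\delta,a+1)$, now moving the entry $a+1$ to the right past the entries $>a+1$. It shows that $E_{(\delta,a+1)}-f_{(\delta,a+1)}$ involves only indices whose last entry is $>a+1$. Since $x_1=q^{-1}\pi\Phi$, we obtain from (E3) and \eqref{eq.qKZ} that
\[
x_1E_{(a,\delta)}=q^{-a-1}\pi E_{(\delta,a+1)}\in f_{(a+1,\delta)}+L_{\ge a+2}.
\]
Finally, \eqref{eq.NPhi} gives $\widetilde{x}_1E_{(a,\delta)}=(1-q^{a+1}t^{r+1})\,x_1E_{(a,\delta)}$, and $\Pi_{m+1}$ is the projection onto $L_{<a+2}$ along $L_{\ge a+2}$. This proves \eqref{eq.step}.
\end{proof}

At $q=0$, a single geometric series replaces this recursion. Its first term is the operator $\mathbf{U}_m$ of Section \ref{sect.W}.

\begin{theorem}\label{thm.HL}
Set $q=0$, and work over $\mathbb{Q}(t)$. Fix $m\ge1$. On each $\cQ_\ell$ with $\ell\ge1$, let $\mathbf{C}=\bT_1\cdots\bT_{\ell-1}$. Let $\mathbf{P}$ fix the $[\alpha]$ with $\alpha_1<m$ and annihilate the others. Let $\mathbf{P}'$ fix the $[\alpha]$ with $\alpha_\ell\ge m$ and annihilate the others. Then the sum
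\[
\mathbf{V}^0_m=\sum_{j\ge0}\bigl(\mathbf{P}\mathbf{C}\mathbf{P}'\mathbf{C}^{-1}\bigr)^j\,\mathbf{U}_m
\]
is finite in each degree, and $\mathbf{V}^0_mG_\beta=G_{(m,\beta)}$ for every composition $\beta$. Thus
\[
G_\alpha=\mathbf{V}^0_{\alpha_1}\cdots\mathbf{V}^0_{\alpha_\ell}(1)\qquad\text{for every composition }\alpha=(\alpha_1,\ldots,\alpha_\ell).
\]
The matrix of $\mathbf{V}^0_m$ in the basis $([\alpha])$ has entries in $\mathbb{Z}[t]$. Its value at $t=0$ adds a row to the Young quasisymmetric Schur functions.
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.HL}]
For the moment, keep $q$ generic, and write $G_{(\beta,a)}=\sum c_{\eta,b}[\eta,b]$. Then \eqref{eq.C} gives $G_{(a,\beta)}=\sum q^{b-a}c_{\eta,b}[b,\eta]$. By Corollary \ref{cor.main}, the coefficients of both expansions are regular at $q=0$. So, at $q=0$, all terms of $G_{(\beta,a)}$ have last entry $\ge a$, and all terms of $G_{(a,\beta)}$ have first entry $\le a$.

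From now on $q=0$. Let $G=G_{(m,\beta)}\in\cQ_\ell$. By what we have just seen, $G=\mathbf{U}_mH+\mathbf{P}G$ for some $H\in\cQ_{\ell-1}$.

\medskip
\emph{Claim 1:} We have $H=G_\beta$.

\emph{Proof of Claim 1:} Let $a=m-1$. By \eqref{eq.E}, the coefficient of $x_1^a$ in $\theta G$ is $(\theta H)(x_2,\ldots,x_\ell)$. So it suffices to show that the coefficient of $x_1^a$ in $f_{(a,\delta)}$ is $f_\delta(x_2,\ldots,x_\ell)$ for every $\delta$. Using $T_2,\ldots,T_{\ell-1}$, we reduce to weakly increasing $\delta$.

At $q=0$, we have $f_\gamma=x^\gamma$ for weakly increasing $\gamma$, by \cite[Corollary 5.7]{Kno}. Thus $f_{(a,\delta)}=T_1\cdots T_px^\gamma$, with $\gamma$ and $p$ as in the previous proof. If $b<a$ and $c\le a$, then $T_j(x_j^bx_{j+1}^c)$ has degree $\le a$ in $x_j$, and its coefficient of $x_j^a$ is $x_{j+1}^b$ for $c=a$ and $0$ for $c<a$. Applying this for $j=p,\ldots,1$, we find that the required coefficient is $x_2^{\delta_1}\cdots x_\ell^{\delta_{\ell-1}}$. This proves Claim 1.

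\medskip
Set $\mathbf{N}=\mathbf{P}\mathbf{C}\mathbf{P}'\mathbf{C}^{-1}$, and note that $\mathbf{C}^{-1}=t^{1-\ell}\,\obT_{\ell-1}\cdots\obT_1$. By Lemma \ref{lem.L} \textbf{(a)}, the element $\mathbf{C}^{-1}G$ is a combination of functions $G_\alpha$ with $\alpha_\ell\ge m$. These are fixed by $\mathbf{P}'$. Hence $\mathbf{N}G=\mathbf{P}G$, and Claim 1 becomes
\begin{equation}\label{eq.fix}
(1-\mathbf{N})G=\mathbf{U}_mG_\beta .
\end{equation}

\emph{Claim 2:} The operator $\mathbf{N}$ is nilpotent in each degree.

\emph{Proof of Claim 2:} Give $[\alpha]$ the weight $\sum_i\alpha_i^2$. Modulo terms of larger weight, the rule \eqref{eq.Tword} sends $[c,d]$ to $[d,c]$ if $c\le d$, and to $t[d,c]+(1-t)[c,d]$ if $c>d$. So none of the four factors of $\mathbf{N}$ lowers the weight. In the terms just listed, the second entry is at most $c$. Hence the terms of $\mathbf{C}^{-1}[\alpha]$ of unchanged weight have last entry $\le\alpha_1$, and therefore $\mathbf{P}'\mathbf{C}^{-1}\mathbf{P}$ strictly raises the weight. This product occurs $j$ times in $\mathbf{N}^{j+1}$, and the weight is bounded in each degree. This proves Claim 2.

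\medskip
Now \eqref{eq.fix} gives $G=\mathbf{V}^0_mG_\beta$. By Corollary \ref{cor.main}, the matrix expressing the $G_\alpha$ in the basis $([\alpha])$ has entries in $\mathbb{Z}[t]$. By Claim 1 and induction on the length, it is unitriangular for the lexicographic order. So its inverse, and hence the matrix of $\mathbf{V}^0_m$, has entries in $\mathbb{Z}[t]$.
\end{proof}

For example, $\mathbf{V}^0_2G_{(2)}=[2,2]-(1-t)[1,3]$, where the two terms come from $j=0$ and $j=1$.

\section{Epilogue}\label{sect.epi}

Starting from a deformation of Zabrocki's operators, we have created all quasisymmetric Macdonald functions, both by columns and by rows. In two respects, our formulas are less direct than \eqref{eq.zab}.

First, for $q\ne0$ the expression of our deformed operators through multiplications and skewing operators lives on $\Sym\otimes\QSym$. The operators of Sections \ref{sect.hecke}--\ref{sect.row} act on $\QSym$ itself, but they are described through the basis $([\alpha])$.

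\begin{question}
Is there a closed formula for $\mathbf{K}_\kappa$ or $\mathbf{V}_m$ as a linear combination of the operators $F_\alpha R_\beta^\perp$?
\end{question}

Second, the individual terms of the series in Theorem \ref{thm.HL} can contain negative powers of $t$, so one must sum the series before setting $t=0$. The column operators have no such defect.

\begin{question}
Is there a series for $\mathbf{V}^0_m$, built from the operators of Definition \ref{def.ops}, from $\mathbf{U}_m$ and from truncations such as $\mathbf{P}$ and $\mathbf{P}'$, whose terms are all polynomial in $t$?
\end{question}

\end{document}
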